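\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Short proofs for the Schelling model on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Schelling model on $\Z$, agents of two colors trade places in search of neighbors of their own color. Deijfen and Hirscher proved that the configuration freezes if the range of the swaps is bounded, whereas for unbounded range it becomes locally monochromatic while every site keeps changing color. We give short, self-contained proofs of both theorems. They rest on one observation: almost surely, a given finite interval eventually never contains three color boundaries of which two are within swapping range. Each theorem then follows by counting, boundaries in one case and agents in the other.
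\end{abstract}

\section{Introduction}

Schelling \cite{Sch} proposed that residential segregation can arise from the moves of individuals who care only about their immediate surroundings. Deijfen and Hirscher \cite{DH} turned this idea into an interacting particle system on $\Z$, in which dissatisfied agents swap places if neither of them loses by it. Their two main theorems show that the long-term behavior is decided by whether or not the length of a swap is bounded.

The purpose of this note is to simplify the proofs. In \cite{DH}, the ergodic theorem along random intervals is used to show that a given site is less and less likely to lie in a short monochromatic section. This is a statement about fixed times, and a second argument is needed to obtain freezing. That argument follows individual sections through time, divides each color into two shades, transports mass along the histories of the sections, and applies the conditional Borel--Cantelli lemma twice.

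We start instead from an almost sure statement about a fixed interval (Proposition \ref{key}). For unbounded swaps, it bounds the number of color boundaries in the interval. For bounded swaps, it implies that a site can keep changing only if one of the colors dies out locally, which conservation of the colors forbids. No section has to be tracked, and no spatial limits are taken.

\subsection{The model}

Every site of $\Z$ holds one agent, and $\eta_v(t)$ denotes the color of the agent at $v$ at time $t$. The initial colors are i.i.d., with $\Prob(\eta_v(0)=i)=p_i>0$ for $i=1,2$ and $p_1+p_2=1$. We are given a \emph{moving horizon} $h\in\N\cup\{\infty\}$ and a probability distribution $\mu$ on $\Z$ that is positive exactly on $\{k:|k|\le h\}$. No symmetry or moment condition is imposed on $\mu$.

For each ordered pair of sites $u\ne v$, \emph{requests} from $u$ to $v$ arrive according to a Poisson process of rate $\mu(v-u)$. These processes are independent of each other and of the initial colors. (By Poisson thinning, this agrees with \cite{DH}, where each site has a rate 1 clock and draws a displacement from $\mu$.) Call a nearest neighbor of an agent \emph{alike} if it has the agent's color. A request from $u$ to $v$ makes the agents at $u$ and $v$ \emph{swap} places if and only if
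\begin{enumerate}[(i)]
\item they have different colors;
\item both are dissatisfied, that is, each has at most one alike neighbor;
\item neither has fewer alike neighbors after the swap than before it.
\end{enumerate}

We say that the request \emph{touches} $u$ and $v$. Each site is touched at rate at most 2, and the outcome of a request depends on at most six sites. If we trace backwards in time the set of sites that can influence $\eta_v(t)$, its size is therefore dominated by a birth process jumping from $n$ to $n+5$ at rate $2n$, which does not explode. Hence the process is well defined, as a translation-equivariant function of the initial colors and the requests. We take its paths to be right-continuous. Almost surely, no two requests are simultaneous.

\subsection{Results}

The following are Theorems 1.1 and 1.2 of \cite{DH}, with their original hypotheses. The first describes clustering without convergence.

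\begin{theorem}\label{unbounded}
Let $h=\infty$, and let $u\neq v$ be sites.
\begin{enumerate}[(a)]
\item As $t\to\infty$, we have $\Prob(\eta_u(t)\ne\eta_v(t))\to0$ or, equivalently, $|\eta_u(t)-\eta_v(t)|\to0$ in $L^1$.
\item With probability one, $v$ has each color at arbitrarily large times, and neither $\eta_v(t)$ nor $|\eta_u(t)-\eta_v(t)|$ converges.
\end{enumerate}
\end{theorem}

The second states that a finite horizon makes the system freeze.

\begin{theorem}\label{bounded}
Let $h<\infty$. With probability one, $\eta_v(t)$ converges as $t\to\infty$ for every $v\in\Z$.
\end{theorem}

Section \ref{sec:prel} contains the two ingredients shared by the proofs. Theorem \ref{unbounded} is deduced in Section \ref{sec:unbounded}, and Theorem \ref{bounded} in Section \ref{sec:bounded}. Section \ref{sec:ext}, which is not needed for the main theorems, recovers the results of \cite{DH} on lazy agents and on more than two colors.

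\subsection{Related work}

The only earlier proof of the two theorems that we know of is that of \cite{DH}; our comparisons and numbering refer to the arXiv version of June 2019. From that paper we keep the use of separators and mass transport, the move that slides a short section along the line, and essentially the derivation of Theorem \ref{unbounded}(b) from part (a). For rigorous work on other versions of Schelling's model, see e.g.\ \cite{BIKK,HS}.

The method of Section \ref{sec:prel} comes from zero-temperature Glauber dynamics for the Ising model. Nanda, Newman and Stein \cite{NNS} showed that each site has only finitely many energy-lowering flips. Our Lemma \ref{balance} adapts the mass transport form of their proof, given by De Santis and Newman \cite{DN}. Gandolfi, Newman and Stein \cite[Lemmas 5--7]{GNS} observed that a local pattern from which such a flip can be reached is eventually absent, and Proposition \ref{key} applies this principle to swaps. What we add is a choice of pattern that serves both theorems, and the counting argument of Section \ref{sec:bounded}. None of the cited results is assumed below.

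\section{Preliminaries}\label{sec:prel}

Intervals are finite sets of consecutive integers, and ``eventually'' means ``at all sufficiently large times''. Besides the strong Markov property of Poisson processes, we use two textbook facts. The first is that a translation-invariant event has probability 0 or 1, because the initial color of a site and the requests it sends form an i.i.d.\ family over the sites. The second is Fatou's lemma: for a uniformly bounded process $X(t)$ and a constant $K$,
\begin{equation}\label{fatou}
\text{if a.s.\ $X(t)\le K$ eventually, then }\limsup_{t\to\infty}\E[X(t)]\le K.
\end{equation}

\subsection{Separators and mass transport}

A \emph{separator} is an edge $\langle x,x+1\rangle$ whose endpoints have different colors. A swap between $u$ and $v$ affects only the edges at $u$ and $v$, and an edge joining $u$ to $v$ is a separator both before and after it. The number of non-separators among the affected edges is thus the sum of the two agents' numbers of alike neighbors. By (iii), \emph{a swap never increases the number of separators}, and it decreases that number if one of the two agents gains an alike neighbor. In the latter case we call the swap \emph{reducing}.

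\begin{lemma}\label{balance}
Let $v\in\Z$.
\begin{enumerate}[(a)]
\item For every color $i$ and every $t\ge0$, we have $\Prob(\eta_v(t)=i)=p_i$.
\item The expected total number of reducing swaps requested from $v$ is at most 1.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $v=0$. Let $f_x(t)$ be the indicator of $\{\eta_x(t)=i\}$ for (a), and of $\{\eta_x(t)\ne\eta_{x+1}(t)\}$ for (b). Fix $t$, and let $D(u,x)$ be the sum of the jumps of $f_x$ caused by swaps requested from $u$ during $(0,t]$. The sum $\sum_u|D(u,0)|$ is at most the number of requests touching $\{0,1\}$ during this time, so it is integrable. Since $D(u,0)$ has the same law as $D(0,-u)$, Fubini's theorem gives
\[
\E[f_0(t)-f_0(0)]=\sum_{u\in\Z}\E[D(u,0)]=\E\Big[\sum_{x\in\Z}D(0,x)\Big].
\]
In case (a), the last sum vanishes, because a swap preserves the number of agents of each color. In case (b), it is at most minus the number of reducing swaps requested from 0 during $(0,t]$. The left-hand side is at least $-1$, so (b) follows on letting $t\to\infty$.
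\end{proof}

\subsection{Crowded intervals}

An interval \emph{contains} an edge if it contains both endpoints. The \emph{distance} between $\langle x,x+1\rangle$ and $\langle y,y+1\rangle$ is $|x-y|$, the number of sites between them.

\begin{definition}
An interval is \emph{crowded} if it contains at least three separators, some two of which are at distance at most $h$.
\end{definition}

\begin{proposition}\label{key}
Almost surely, every interval is eventually not crowded.
\end{proposition}

\begin{proof}
There are countably many intervals, so we may fix one, say $W$.

\emph{Step 1: from any crowded coloring of $W$, a finite sequence of requests within $W$, each of positive rate, leads to a reducing swap.} There are three consecutive separators in $W$ with one of the two gaps at most $h$. Up to reflection, $W$ therefore contains the word
\[
a\,b^k a^m\,b,\qquad 1\le k\le h,\quad m\ge1,
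\]
where $a,b$ are the two colors and exponents denote repetition. Consider a request from the first $b$ to the $a$ immediately after $b^k$. These sites are at distance $k$, so the request has positive rate. Both agents are dissatisfied, and exchanging them gives
\[
a\,a\,b^k a^{m-1}\,b .
\]
The $a$-agent now has an alike neighbor. So does the $b$-agent, unless $k=1$, in which case it had none to lose. Hence the swap takes place. If $m=1$, the $a$-agent had no alike neighbor before, and the swap is reducing. Otherwise we repeat, with $m-1$ in place of $m$.

\emph{Step 2: conclusion.} Choose such a sequence for each of the finitely many crowded colorings of $W$. The requests touching $W$ have total rate $\lambda\le2|W|$. The probability that those arriving in a unit of time are exactly a prescribed sequence, with rates $r_1,\dots,r_m$, is $e^{-\lambda}r_1\cdots r_m/m!$. Let $\delta>0$ be the minimum of this probability over the chosen sequences.

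Let $\tau_s$ be the first time $t\ge s$ at which $W$ is crowded. The strong Markov property at $\tau_s$ yields
\[
\delta\,\Prob(\tau_s<\infty)\le\Prob(\text{a reducing swap is requested from a site of $W$ after time $s$}).
\]
By Lemma \ref{balance}(b), there are a.s.\ only finitely many such swaps, so the right-hand side tends to 0 as $s\to\infty$. Hence $\Prob(\tau_s<\infty\text{ for all }s)=0$.
\end{proof}

\section{Infinite moving horizon}\label{sec:unbounded}

For $h=\infty$, any interval that contains three separators is crowded.

\begin{proof}[Proof of Theorem \ref{unbounded}]
(a) By Proposition \ref{key}, the interval $[0,n]$ a.s.\ eventually contains at most two separators. Translation invariance and \eqref{fatou} give
\[
n\limsup_{t\to\infty}\Prob\big(\eta_0(t)\ne\eta_1(t)\big)\le2 .
\]
As $n$ is arbitrary, this proves (a) for neighboring sites. A union bound over the edges between $u$ and $v$ gives the general case.

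(b) Fix a color $i$. Let $A_n$ be the event that some site of $[-n,n]$ never has color $i$ from time $n$ on, and let $A$ be the increasing union of the $A_n$. For $t\ge n$, Lemma \ref{balance}(a) gives
\[
p_i=\Prob\big(\eta_0(t)=i\big)\le\Prob(A_n^c)+\sum_{|x|\le n}\Prob\big(\eta_0(t)\ne\eta_x(t)\big).
\]
Letting first $t\to\infty$ and then $n\to\infty$, we find that $\Prob(A^c)\ge p_i>0$. Since $A$ is translation invariant, $\Prob(A)=0$. Thus every site a.s.\ has each color at arbitrarily large times.

In particular, $v$ takes part in swaps at arbitrarily large times. Just before or just after each of them, $u$ and $v$ have different colors, whether or not $u$ is the partner. On the other hand, (a) shows that $\Prob(\eta_u(t)\neq\eta_v(t)\text{ for all }t\ge s)=0$ for every $s$. Hence $|\eta_u(t)-\eta_v(t)|$ a.s.\ does not converge.
\end{proof}

\section{Finite moving horizon}\label{sec:bounded}

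Now let $h<\infty$. Call a color \emph{rare} in an interval if it occupies at most $h$ of its sites. A color that is rare in an interval is rare in all its subintervals. We need one deterministic observation.

\begin{lemma}\label{rare}
Suppose that the agents at $u<v$ swap, and that an interval $W\supseteq[u-1,v+1]$ is not crowded just before the swap. Then some color is rare in $W$ both before and after the swap.
\end{lemma}

\begin{proof}
Since $u$ and $v$ have different colors, $[u,v]$ contains a separator, both before and after the swap. Before the swap, $[u-1,v+1]$ must contain a second one. Otherwise the swap would turn $\langle u-1,u\rangle$ and $\langle v,v+1\rangle$ into separators, and so increase the number of separators.

These two separators are at distance at most $v-u\le h$. As $W$ is not crowded, it contains no third. The at most $h$ sites between them are therefore the only sites of their color in $W$, and the swap does not change how many agents of that color $W$ holds.
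\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $R_i$ be the event that, in every interval, color $i$ is eventually rare. This event is translation invariant. If it had probability 1, then \eqref{fatou} and Lemma \ref{balance}(a) would give $p_i|B|\le h$ for every interval $B$, which is false. Hence $\Prob(R_1)=\Prob(R_2)=0$.

Consider a realization in which the conclusion of Proposition \ref{key} holds and $\eta_0(t)$ does not converge. It suffices to show that $R_1$ or $R_2$ occurs. Fix $n\ge h$, and put
\[
B=[-n,n],\qquad W=[-n-h-1,\,n+h+1].
\]
Choose $T$ such that $W$ is never crowded from time $T$ on. By Lemma \ref{rare}, at each swap touching $B$ after time $T$, some color is rare in $B$ both before and after the swap. There is at least one such swap, since $\eta_0(t)$ does not converge. Moreover, $|B|>2h$, so the two colors cannot be rare in $B$ at the same time. The color that is rare at the first such swap therefore remains rare at all later ones, and hence forever.

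Thus, for each $n\ge h$, some color is eventually rare in $[-n,n]$. One of the two colors serves for infinitely many $n$, and this color is eventually rare in every interval. So $R_1\cup R_2$ occurs. It follows that $\eta_0(t)$ converges a.s., and by translation invariance the same holds at every site.
\end{proof}

By Lemma \ref{balance}(a) and bounded convergence, the limit equals $i$ with probability $p_i$.

\section{Lazy agents and multiple types}\label{sec:ext}

Propositions 1.1 and 1.2 of \cite{DH} concern two variants of the model. In one, the agents are lazy and swap only if they gain an alike neighbor. In the other, only agents with no alike neighbor count as dissatisfied.

\begin{proposition}
In either variant, and for any $h$, every site a.s.\ takes part in only finitely many swaps.
\end{proposition}

\begin{proof}
In both variants every swap is reducing, and the proof of Lemma \ref{balance} is unchanged. So the expected number of swaps requested from a given site is at most 1. By translation invariance, the expected number requested to that site is the same.
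\end{proof}

Finally, we return to the rules (i)--(iii) and allow $c\ge3$ colors, each with positive initial probability. The next result is Theorem 6.1 of \cite{DH}.

\begin{theorem}
The conclusions of Theorem \ref{unbounded} hold for any finite number $c$ of colors.
\end{theorem}

\begin{proof}
Lemma \ref{balance} does not depend on the number of colors. Now call $W$ crowded if it contains at least $c(c-1)+3$ separators. Even without the leftmost and the rightmost one, two of them then show the same ordered pair of colors $(a,b)$. Hence $W$ contains a word
\[
x\,a^k\,w\,b^m\,y,\qquad k,m\ge1,
\]
where $x\ne a$ and $y\ne b$ are colors, and $w$ is a word that starts with $b$ and ends with $a$. The two agents on either side of $w$ are dissatisfied, and each has an alike neighbor after they are exchanged, so they may swap. If $\min\{k,m\}=1$, the swap is reducing. Otherwise it produces a word of the same form, with $k-1$, $bwa$ and $m-1$ in place of $k$, $w$ and $m$, and we repeat. This replaces Step 1 in the proof of Proposition \ref{key}. Step 2 and Section \ref{sec:unbounded} then apply, with the bound $c(c-1)+2$ instead of 2 on the number of separators.
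\end{proof}

The proof of Lemma \ref{rare} does use that there are two colors. We do not address the case $c\ge3$, $h<\infty$, which is left open in \cite{DH}.

\end{document}
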